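\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\mathcal{E}}

\title{FPTAS for Counting $b$-Edge Covers in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $b$-edge cover of a graph is a set of edges that contains at least $b_v$ of the edges at each vertex $v$.
We give a deterministic fully polynomial-time approximation scheme (FPTAS) for counting $b$-edge covers in arbitrary graphs, for every fixed bound on the demands $b_v$.
Previous deterministic schemes required either demands at most $1$ or a constant bound on the maximum degree.
Our demands may also grow with the degrees $d_v$: it is enough that $b_v\le(1/2-\delta)d_v+B$ for constants $\delta>0$ and $B$.
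The result extends to weighted edges and to Holant problems with log-concave signatures, where it contains the known FPTAS for bounded-degree graphs as a special case.

The algorithm is based on correlation decay.
For demands above $1$, the natural recursion is stable only if it expands a suitable edge, and the algorithm does not know which edge this is.
Earlier work gets around this with a linear program whose size depends badly on the degree.
We show that capping the recursion and taking a maximum over the edges gives an exact recursion that never amplifies errors.
A potential function on the remaining demands then yields a decay rate independent of the degrees.
\end{abstract}

\section{Introduction}
We consider the problem of counting the spanning subgraphs of a graph that meet given lower bounds on the degrees.
The input is a graph $G=(V,E)$ and an integer \emph{demand} $b_v$ for each vertex.
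A set $F\subseteq E$ is a \emph{$b$-edge cover} if every vertex $v$ is incident with at least $b_v$ edges of $F$.
When all demands are $1$ these are the usual edge covers, and when all demands are $k$ they are the spanning subgraphs of minimum degree at least $k$.
Deciding existence is trivial, since one only has to test $F=E$, but exact counting is \#P-hard already for edge covers.
We therefore look for a fully polynomial-time approximation scheme (FPTAS): a deterministic algorithm that returns the count within a factor $1\pm\eps$, in time polynomial in the input length and $1/\eps$.
Its randomized counterpart is called an FPRAS.

Two cases are known to have an FPTAS.
Lin, Liu and Lu~\cite{LLL14} gave one for edge covers in arbitrary graphs, and Liu, Lu and Zhang~\cite{LLZ14} extended it to weighted edges.
He, Li, Qiu and Zhang~\cite{HLQZ24} gave one for arbitrary demands in graphs of bounded maximum degree.
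To our knowledge, no FPTAS for general graphs was known for any larger demand, even when every $b_v$ equals $2$.
We settle this question for all fixed demands, and for demands up to nearly half of the degree $d_v$.

\begin{theorem}\label{thm:unweighted}
For every fixed $k$, there is an FPTAS for counting the spanning subgraphs of minimum degree at least $k$ in an arbitrary graph.
More generally, for all fixed $\delta>0$ and $B\ge0$, there is an FPTAS for counting $b$-edge covers in arbitrary graphs, provided that $b_v\le(\frac12-\delta)d_v+B$ for every vertex $v$.
\end{theorem}

By taking complements, this is also an FPTAS for counting $b$-matchings whose capacities are at least $(\frac12+\delta)d_v-B$.
The constant $\frac12$ is the probability that an edge belongs to a uniformly random subset of $E$.
Theorem~\ref{thm:unweighted} is the case $p_e=\frac12$ of the following weighted statement, with $2\delta$ in place of $\delta$.

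\begin{theorem}\label{thm:weighted}
Fix $p,\delta\in(0,1)$ and $B\ge0$.
Given a graph and rational numbers $p_e\in[p,1]$, let $F$ contain each edge $e$ independently with probability $p_e$.
There is an FPTAS for the probability that $F$ is a $b$-edge cover, provided that
\begin{equation}\label{eq:hyp}
b_v\le(1-\delta)\sum_{e\ni v}p_e+B\qquad\text{for every vertex }v.
\end{equation}
\end{theorem}

The exponent of the running time depends only on $p$, $\delta$ and $B$. We have not tried to optimize it.

As usual, we write the answer as a product of ratios and estimate each ratio from a truncated computation tree.
Our ratio measures the effect of raising the demand of one vertex $v$ by one.
Removing an edge at $v$ expresses it through three ratios of smaller instances.
Chen and Gu~\cite{CG24} observed, in the language of couplings, that \emph{some} edge at $v$ always responds to a change of demand in the expected direction.
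For such an edge the recursion does not amplify errors.
The difficulty is that recognizing this edge appears to require the ratios we are trying to compute.
He et al.~\cite{HLQZ24} point to the lack of a usable recursion as the obstacle to correlation decay, and they use Moitra's linear programming method~\cite{Moi19} instead.
We cap the value given by each edge, so that every edge gives a lower bound on the ratio and a good edge gives its exact value.
The maximum of the capped values is then an exact recursion, and it is non-expansive whichever edge attains the maximum.

Taking a maximum over all edges is too expensive at a vertex of large degree.
On the other hand, a vertex whose demand is far below its expected degree has exponentially small influence, and there we can afford to expand an arbitrary edge.
The idea of letting the small influence of a long constraint pay for its size is the computationally efficient correlation decay of Li, Lu and Yin~\cite{LLY12}.
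It was applied to covering problems in~\cite{LLL14} and by Liu and Lu~\cite{LL15}, who treat short and long constraints separately within one amortized analysis.
A further problem arises for large demands: the recursion itself removes edges, and it can exhaust the slack of a vertex of large degree.
We control this with a potential function that tracks the slack of all vertices at once, and we bound the cost by counting distinct subproblems rather than paths in the tree.

The same recursion applies when the hard demands are replaced by log-concave signatures.
In Section~\ref{sec:holant} we prove this extension, which contains the main theorem of~\cite{HLQZ24} and needs no linear program.
We also explain there why the factor $1-\delta$ in~\eqref{eq:hyp} is a natural limit.
Replacing it by $1+\delta$ would give an FPTAS for weighted matchings in all graphs, a well-known open problem that we do not solve.

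\subsection*{Related Work}
Counting by correlation decay goes back to Weitz~\cite{Wei06} and to Bandyopadhyay and Gamarnik~\cite{BG08}.
It gives an FPTAS for matchings in bounded-degree graphs~\cite{BGKNT07}.
Chen, Feng, Guo, Zhang and Zou~\cite{CFGZZ25} derived deterministic algorithms for bounded-degree spin systems from coupling independence.
Shao and Shi~\cite{SS26} obtained zero-free regions for $b$-matchings and $b$-edge covers, again in bounded degree.

On the randomized side, Bubley and Dyer~\cite{BD97} gave an FPRAS that applies to edge covers.
Huang, Lu and Zhang~\cite{HLZ16} treated demands at most $2$ in general graphs, and Chen and Gu~\cite{CG24} treated all demands in bounded-degree graphs.
Chen, Chen and Zhang~\cite{CCZ26} recently proved spectral independence bounds for these models without a degree assumption.

Yin and Zhang~\cite{YZ26} removed the degree bound from the FPTASes for the hardcore model, the zero-field Ising model and colorings, in suitable parameter ranges.
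Their polynomial-time results concern pairwise interactions and do not cover degree constraints.
For matchings in general graphs they give a quasipolynomial-time algorithm, while an FPRAS has long been known~\cite{JS89}.

\section{Preliminary}
The graph $G=(V,E)$ has $n$ vertices and $m\ge1$ edges. Parallel edges are allowed and loops are not.
We fix an order on $E$.
For $A\subseteq E$, let $A_v$ be the set of edges of $A$ incident with $v$, and put
\[ d_v\triangleq|E_v|,\qquad \mu_v(A)\triangleq\sum_{e\in A_v}p_e,\qquad q_e\triangleq1-p_e. \]
We may assume that $p$ and $\delta$ are rational and that $B$ is an integer.
We may also assume $0\le b_v\le d_v$, because a negative demand can be replaced by $0$ and the answer is $0$ if some $b_v>d_v$.

An \emph{instance} is a pair $(A,c)$, where $A\subseteq E$ and $c\le b$ is an integer vector of demands. Its value is
\[ Z(A,c)\triangleq\mathbb{P}\big(|F\cap A_w|\ge c_w\text{ for all }w\in V\big). \]
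We want to approximate $Z(E,b)$.
The instance is \emph{feasible} if $Z(A,c)>0$, which holds exactly when $c_w\le|A_w|$ for all $w$.
We use two operations:
\begin{itemize}
\item $A-e$ is the set $A$ without the edge $e$;
\item $c-v$ is the vector $c$ with $c_v$ lowered by one. We repeat this in expressions such as $c-u-2v$.
\end{itemize}
Conditioning on whether an edge $e=uv\in A$ belongs to $F$ gives
\begin{equation}\label{eq:split}
Z(A,c)=q_eZ(A-e,c)+p_eZ(A-e,c-u-v).
\end{equation}

\begin{definition}[Query]
A \emph{query} is a triple $Q=(A,c,v)$ such that $(A,c)$ is an instance and $(A,c-v)$ is feasible.
The vertex $v$ is its \emph{pointer}, and its \emph{ratio} is
\[ R(Q)\triangleq\frac{Z(A,c)}{Z(A,c-v)}\in[0,1]. \]
The query is \emph{trivial} if $c_v\le0$, in which case $R(Q)=1$, or if $(A,c)$ is infeasible, in which case $R(Q)=0$.
\end{definition}

A non-trivial query has $1\le c_v\le|A_v|$ and $R(Q)>0$.

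\section{The Algorithm}
We first derive an exact recursion for the ratios. We then truncate it and use the resulting estimates to approximate $Z(E,b)$.

\subsection{Recursion}
Let $Q=(A,c,v)$ be non-trivial and let $e=uv\in A_v$. The \emph{children} of $Q$ along $e$ are
\[ Q_e^x\triangleq(A-e,\,c,\,v),\qquad Q_e^y\triangleq(A-e,\,c-v,\,u),\qquad Q_e^z\triangleq(A-e,\,c-u-v,\,v), \]
and we denote their ratios by $x_e,y_e,z_e$.
The instance $(A-e,c-u-v)$ is feasible because $(A,c)$ is.
Hence $Q_e^y$ and $Q_e^z$ are queries, and $z_e>0$.
The triple $Q_e^x$ is a query exactly when $(A-e,c-v)$ is feasible, that is, when $y_e>0$.
If $y_e=0$ we omit this child. The formulas below then do not depend on $x$.

Define
\[ g_e(x,y,z)\triangleq z\cdot\frac{p_e+q_exy}{p_e+q_eyz},\qquad h_e(x,y,z)\triangleq\min\{z,\,g_e(x,y,z)\}. \]
For $x,y,z\in[0,1]$, the value of $g_e$ is an average of $x$ and $z$:
\begin{equation}\label{eq:average}
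g_e(x,y,z)=\omega z+(1-\omega)x,\qquad\text{where }\ \omega=\frac{p_e}{p_e+q_eyz}\in[p_e,1].
\end{equation}
In particular, $h_e=g_e$ when $x\le z$, and $h_e=z$ when $x\ge z$.

\begin{lemma}\label{lem:rec}
Let $Q=(A,c,v)$ be a non-trivial query. Then $R(Q)=g_e(x_e,y_e,z_e)$ for every $e\in A_v$, and
\begin{equation}\label{eq:rec}
R(Q)=\max_{e\in A_v}h_e(x_e,y_e,z_e).
\end{equation}
\end{lemma}

\begin{proof}
Let $e=uv$ and $N\triangleq Z(A-e,c-u-v)>0$. By the definition of the three ratios,
\[ Z(A-e,c-v)=y_eN,\qquad Z(A-e,c)=x_ey_eN,\qquad Z(A-e,c-u-2v)=N/z_e. \]
When $y_e=0$, both sides of the middle identity are $0$ for any value of $x_e$.
Applying~\eqref{eq:split} to the numerator and the denominator of $R(Q)$ gives
\[ R(Q)=\frac{q_ex_ey_e+p_e}{q_ey_e+p_e/z_e}=g_e(x_e,y_e,z_e). \]

Thus $h_e(x_e,y_e,z_e)=\min\{z_e,R(Q)\}$, and it remains to find an edge with $z_e\ge R(Q)$.
This is the observation of Chen and Gu~\cite{CG24}, and we include its short proof.
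Let $\nu$ be the law of $F\cap A$ conditioned on meeting the demands $c-v$.
Put $D\triangleq|F\cap A_v|$ and $r(k)\triangleq\mathbf{1}[k\ge c_v]$. Then
\begin{equation}\label{eq:prob}
R(Q)=\mathbb{E}_\nu[r(D)],\qquad z_e=\mathbb{E}_\nu[r(D)\mid e\in F].
\end{equation}
Since $r$ is non-decreasing,
\[ \sum_{e\in A_v}\nu(e\in F)\,\big(z_e-R(Q)\big)=\mathrm{Cov}_\nu\big(D,r(D)\big)\ge0. \]
Every $\nu(e\in F)$ is positive, so some edge has $z_e\ge R(Q)$.
\end{proof}

\subsection{Truncated Computation Tree}
The lemma offers two exact recursions. The first is cheap, and the second will turn out to be stable.
We choose between them by comparing the demand of the pointer with its expected degree.
Set
\[ \theta\triangleq\delta/2,\qquad \rho\triangleq\exp(-p\theta^2/2),\qquad \Lambda\triangleq\frac{8}{p(1-\rho)}, \]
and let $K\ge1$ be the least integer with $\Lambda\exp(-\theta K)\le\frac12$.
The \emph{deficit} of a vertex $w$ in a query $Q=(A,c,v)$ is
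\[ t_w(Q)\triangleq c_w-(1-\theta)\mu_w(A). \]
We write $t(Q)\triangleq t_v(Q)$ for the deficit of the pointer, and we call $Q$ \emph{loose} if $t(Q)\le-K$.

For an integer $L\ge0$, define
\[ R(Q,L)\triangleq
\begin{cases}
R(Q), & Q\text{ is trivial;}\\
1, & Q\text{ is non-trivial and }L=0;\\
g_e(\hat x_e,\hat y_e,\hat z_e)\text{ for the first edge }e\text{ of }A_v, & Q\text{ is non-trivial and loose, }L\ge1;\\
\max_{e\in A_v}h_e(\hat x_e,\hat y_e,\hat z_e), & \text{otherwise,}
\end{cases} \]
where $\hat x_e,\hat y_e,\hat z_e$ are the values $R(\cdot,L-1)$ of the three children along $e$.
By Lemma~\ref{lem:rec}, $R(Q,L)=R(Q)$ whenever $L\ge|A|$.

Passing to a child along $e=uv$ changes only the deficits of $u$ and $v$.
With $s_e\triangleq(1-\theta)p_e\in(0,1-\theta]$, the changes are
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & Q_e^x & Q_e^y & Q_e^z\\ \hline
\text{change of }t_v & s_e & s_e-1 & s_e-1\\
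\text{change of }t_u & s_e & s_e & s_e-1
\end{array}
\end{equation}
Since $1-\exp(-\theta)\ge\theta-\theta^2/2$, every $\omega\in[p_e,1]$ satisfies
\begin{equation}\label{eq:drift}
\omega\exp(\theta(s_e-1))+(1-\omega)\exp(\theta s_e)\le\exp\big(\theta s_e-p_e(\theta-\theta^2/2)\big)=\exp(-p_e\theta^2/2)\le\rho.
\end{equation}

\begin{proposition}\label{prop:bounds}
Let $Q=(A,c,v)$ be a query and $L\ge0$.
If $(A,c)$ is feasible, then $p^{|A|}\le R(Q,L)\le1$. In all cases,
\[ 1-R(Q,L)\le\exp(\theta\,t(Q)). \]
The same bounds hold for $R(Q)$.
\end{proposition}

\begin{proof}
We use induction on $L$.
The bounds are clear when the returned value is $1$.
If $(A,c)$ is infeasible, then $c_v>|A_v|$, so $t(Q)>0$ and the last bound is trivial.

In the remaining cases, $R(Q,L)$ equals $\hat z_e$ or $g_e(\hat x_e,\hat y_e,\hat z_e)$ for some edge $e$.
By~\eqref{eq:average}, it has the form $\omega\hat z_e+(1-\omega)\hat x_e$ with $\omega\in[p_e,1]$, where $\omega=1$ if the child $Q_e^x$ is omitted.
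The instance of $Q_e^z$ is feasible, so $1\ge R(Q,L)\ge p\hat z_e\ge p^{|A|}$.
The last bound follows from the induction hypothesis together with \eqref{eq:table} and~\eqref{eq:drift}.
Taking $L=|A|$ gives the bounds for $R(Q)$.
\end{proof}

In particular, an estimate is zero exactly when the true ratio is zero.
We measure the error by
\[ \Err(Q,L)\triangleq|\ln R(Q,L)-\ln R(Q)|, \]
and we set $\Err(Q,L)\triangleq0$ for trivial queries.
The next two lemmas bound the error and the cost.
The first is proved in Section~\ref{sec:decay} and the second in Appendix~\ref{app:size}.

\begin{lemma}[Correlation decay]\label{lem:decay}
There is a constant $\alpha<1$, depending only on $p,\delta,B$, such that the following holds.
If the demands satisfy~\eqref{eq:hyp}, then every query $Q=(E,c,v)$ satisfies
\[ \Err(Q,L)\le M\alpha^L,\qquad\text{where }\ M\triangleq1+4m\ln(1/p). \]
\end{lemma}

\begin{lemma}[Number of subproblems]\label{lem:size}
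There is a constant $C$, depending only on $p,\delta,B$, such that the following holds.
If the demands satisfy~\eqref{eq:hyp}, then the computation of $R(Q,L)$ for a query $Q=(E,c,v)$ involves at most $nC^{L+1}$ distinct queries.
\end{lemma}

The tree itself can be much larger than this bound. We therefore store the value of each query when it is first computed.

\subsection{Counting Algorithm}
We raise the demands from $0$ to $b$ one unit at a time.
Let $N\triangleq\sum_vb_v\le2m$, and choose vectors $0=c^0,c^1,\dots,c^N=b$ and vertices $v_i$ with $c^{i-1}=c^i-v_i$.
All the instances $(E,c^i)$ are feasible and $Z(E,0)=1$. Hence
\[ Z(E,b)=\prod_{i=1}^NR\big((E,c^i,v_i)\big), \]
and our estimate is $\hat Z(L)\triangleq\prod_{i=1}^NR\big((E,c^i,v_i),L\big)$.

\begin{theorem}\label{thm:counting}
Assume~\eqref{eq:hyp}, let $0<\eps<1$, and let $L=\lceil(1-\alpha)^{-1}\ln(4mM/\eps)\rceil$.
Then $\hat Z(L)$ is within a factor $1\pm\eps$ of $Z(E,b)$, and it can be computed in time polynomial in the input length and $1/\eps$.
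\end{theorem}

This proves Theorem~\ref{thm:weighted}. The deduction from the two lemmas is routine and is given in Appendix~\ref{app:count}.

\section{Correlation Decay}\label{sec:decay}
This section proves Lemma~\ref{lem:decay}.
A single step of the recursion need not reduce the error, and at a loose query it may even increase the error slightly.
We therefore construct a potential $\Phi(Q)$ and prove, for all queries, that
\begin{equation}\label{eq:goal}
\Err(Q,L)\le M\alpha^L\,\Phi(Q).
\end{equation}
The argument has three steps.
\begin{itemize}
\item Claim~\ref{cl:linear} bounds the error of a query by a weighted sum of the errors of three children. The child $Q_e^z$, in which the demands drop, always has weight at least $p_e$.
\item Claim~\ref{cl:local} gives a function of the pointer's deficit that decreases under these weights. The decrease is uniform as long as this deficit is bounded above.
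\item Claim~\ref{cl:amortized} adds a factor that charges for large deficits anywhere in the graph. This makes the decrease uniform in all cases.
\end{itemize}

\begin{claim}[Linearization]\label{cl:linear}
Let $Q=(A,c,v)$ be non-trivial, let $t=t(Q)$, and let $L\ge1$.
There are an edge $e\in A_v$ and weights $w_x,w_y,w_z\ge0$, with $w_x=0$ if $Q_e^x$ is omitted, such that
\[ \Err(Q,L)\le\sum_{j\in\{x,y,z\}}w_j\,\Err(Q_e^j,L-1) \]
and the following hold:
\begin{enumerate}
\item[(a)] $p_e\le w_z\le1$;
\item[(b)] $w_x+w_z\le1+w_y$ and $w_y\le\frac2p\exp(\theta t)$;
\item[(c)] if $Q$ is not loose, then $w_x+w_y+w_z=1$.
\end{enumerate}
\end{claim}

\begin{proof}
If $Q$ is loose, let $e$ be the first edge of $A_v$ and put $f=g_e$.
Otherwise, both $R(Q)$ and $R(Q,L)$ are maxima of the functions $h_e$.
Two maxima differ by at most the largest difference of corresponding terms, so we may choose one edge $e$ and put $f=h_e$.
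In both cases Lemma~\ref{lem:rec} gives
\[ \Err(Q,L)\le\big|\ln f(\hat x_e,\hat y_e,\hat z_e)-\ln f(x_e,y_e,z_e)\big|. \]
If $y_e=0$, then $\hat y_e=0$ and $f=z$, and the weights $(0,0,1)$ work. Assume from now on that $y_e>0$.

Move from $(x_e,y_e,z_e)$ to $(\hat x_e,\hat y_e,\hat z_e)$ so that the logarithm of each coordinate changes linearly.
If $x_e=0$, then also $\hat x_e=0$, and we keep $x=0$ throughout.
Write
\[ \pi_x\triangleq\frac{q_exy}{p_e+q_exy},\qquad\pi_z\triangleq\frac{q_eyz}{p_e+q_eyz}. \]
Both numbers lie in $[0,q_e]$.
The partial derivatives of $\ln g_e$ with respect to $\ln x,\ln y,\ln z$ have absolute values
\begin{equation}\label{eq:grad}
\big(\pi_x,\ |\pi_x-\pi_z|,\ 1-\pi_z\big).
\end{equation}
This triple satisfies (a) and the first inequality of (b).
By Proposition~\ref{prop:bounds} and~\eqref{eq:table}, both $x$ and $z$ stay in the interval $[1-\exp(\theta(t+1)),1]$ along the path. Therefore
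\[ |\pi_x-\pi_z|\le\frac{|x-z|}{p_e}\le\frac{\exp(\theta(t+1))}{p}\le\frac2p\exp(\theta t), \]
which is the second inequality of (b).

If $f=h_e$, the path splits into at most two intervals, with $x\le z$ on one and $x\ge z$ on the other.
On the first, $f=g_e$ and $\pi_x\le\pi_z$, so the entries of~\eqref{eq:grad} sum to $1$.
On the second, $f=z$, and the triple of derivatives is $(0,0,1)$, which satisfies (a), (b) and (c).

Finally, let $(w_x,w_y,w_z)$ be the average of the triples along the path.
The error bound follows by integration, and (a)--(c) are preserved by averaging.
\end{proof}

We now define the part of the potential that depends on the pointer. Let $\beta\triangleq\theta^{-1}\ln(2/p)$ and
\[ \eta(t)\triangleq\tfrac12\min\big\{1,\exp(-\beta(t+K+1))\big\},\qquad
\varphi(t)\triangleq\min\big\{\Lambda\exp(\theta t),\ 1-\eta(t)\big\}. \]
The function $\varphi$ is non-decreasing and takes values in $(0,1)$. By the choice of $K$,
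\begin{equation}\label{eq:phi}
\varphi(t)=\Lambda\exp(\theta t)\le\tfrac12\quad\text{for }t\le-K,\qquad\qquad\varphi(t)\ge\tfrac14\quad\text{for }t\ge-K.
\end{equation}
In the next two claims, $Q$, $t$, $e=uv$ and the weights are those of Claim~\ref{cl:linear}, and $\varphi_j\triangleq\varphi(t(Q_e^j))$.
Sums over $j$ skip an omitted child.

\begin{claim}[Decay at the pointer]\label{cl:local}
We always have
\begin{equation}\label{eq:local1}
\sum_jw_j\varphi_j\le\frac{1+\rho}{2}\,\Lambda\exp(\theta t).
\end{equation}
If $Q$ is not loose, then also
\begin{equation}\label{eq:local2}
\sum_jw_j(1-\varphi_j)\ge2\eta(t).
\end{equation}
\end{claim}

\begin{proof}
We have $w_x\le(1-w_z)+w_y$ and $\varphi\le1$. By \eqref{eq:table}, \eqref{eq:drift} and parts (a) and (b) of Claim~\ref{cl:linear},
\[ \sum_jw_j\varphi_j\le w_z\varphi(t+s_e-1)+(1-w_z)\varphi(t+s_e)+2w_y\le\Big(\rho\Lambda+\frac4p\Big)\exp(\theta t). \]
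This is~\eqref{eq:local1}, because $4/p=(1-\rho)\Lambda/2$.

Now suppose $t>-K$. We have $t(Q_e^z)\le t-\theta$ and $t-\theta>-K-1$, so
\[ 1-\varphi_z\ge\eta(t-\theta)=\exp(\beta\theta)\,\eta(t)=\frac2p\,\eta(t). \]
Since $w_z\ge p$, the term $j=z$ alone gives~\eqref{eq:local2}.
\end{proof}

The gain in~\eqref{eq:local2} tends to zero as $t$ grows. To compensate, we charge for large deficits.
Let $W\triangleq2/(\theta p)$ and $T\triangleq B+W$.
Define $\psi$ by
\[ \psi(t)=0\quad\text{for }t\le B,\qquad\psi'(t)=\min\{1,(t-B)/W\}\quad\text{for }t\ge B. \]
Thus $0\le\psi'\le1$, the derivative $\psi'$ is $(1/W)$-Lipschitz, and $\psi'(t)=1$ for $t\ge T$. Put
\[ \sigma\triangleq\min\Big\{\frac{1-\rho}{2},\ \eta(T)\Big\},\qquad
\kappa\triangleq\min\Big\{\frac\sigma4,\ \frac{\theta p}{36}\Big\},\qquad
\alpha\triangleq1-\frac{\kappa\theta p}{4}. \]
These are positive constants that depend only on $p,\delta,B$. The potential is
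\[ \Phi(Q)\triangleq\varphi(t(Q))\,\Psi(Q),\qquad\text{where }\ \Psi(Q)\triangleq\exp\Big(\kappa\sum_{w\in V}\psi(t_w(Q))\Big). \]

\begin{claim}[Amortized decay]\label{cl:amortized}
$\sum_jw_j\Phi(Q_e^j)\le\alpha\,\Phi(Q)$.
\end{claim}

\begin{proof}
{\bf Case $t<T$.}
If $\varphi(t)=\Lambda\exp(\theta t)$, then \eqref{eq:local1} gives $\sum_jw_j\varphi_j\le(1-\sigma)\varphi(t)$.
Otherwise $\varphi(t)=1-\eta(t)$, and $Q$ is not loose by~\eqref{eq:phi}.
The weights then sum to $1$, and \eqref{eq:local2} gives
\[ \sum_jw_j\varphi_j\le1-2\eta(t)\le(1-\eta(t))\,\varphi(t)\le(1-\sigma)\,\varphi(t). \]
By~\eqref{eq:table}, only two deficits change, and each rises by at most $1$.
Hence $\Psi(Q_e^j)\le\exp(2\kappa)\Psi(Q)$.
The claim follows because $(1-\sigma)\exp(2\kappa)\le\exp(-2\kappa)\le1-\kappa\le\alpha$.

{\bf Case $t\ge T$.}
Here $Q$ is not loose, the weights sum to $1$, and $\varphi(t)=1-\eta(t)$.
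Let $\xi_x=\xi_y=s_e$ and $\xi_z=s_e-1$.
By~\eqref{eq:table}, in the child $Q_e^j$ each of $t_u$ and $t_v$ changes by at most $\xi_j$.
The function $\psi$ is non-decreasing, and $\psi(a+\xi)\le\psi(a)+\psi'(a)\xi+1/(2W)$ whenever $|\xi|\le1$. Therefore
\[ \Psi(Q_e^j)\le\exp(\kappa\Delta_j)\,\Psi(Q),\qquad\text{where }\ \Delta_j\triangleq\big(\psi'(t_u(Q))+\psi'(t_v(Q))\big)\xi_j+\frac1W. \]
The coefficient of $\xi_j$ lies in $[1,2]$ because $\psi'(t_v(Q))=1$.
Also $\sum_jw_j\xi_j=s_e-w_z\le-\theta p$. It follows that
\[ |\Delta_j|\le3,\qquad\sum_jw_j\Delta_j\le-\theta p+\frac1W=-\frac{\theta p}{2}. \]
Using $\exp(a)\le1+a+a^2$ for $|a|\le1$, we obtain
\[ \sum_jw_j\exp(\kappa\Delta_j)\le1-\frac{\kappa\theta p}{2}+9\kappa^2\le\alpha. \]
Finally, $\exp(\kappa\Delta_j)\ge\frac12$, so \eqref{eq:local2} yields
\[ \sum_jw_j\varphi_j\exp(\kappa\Delta_j)\le\sum_jw_j\exp(\kappa\Delta_j)-\frac12\sum_jw_j(1-\varphi_j)\le\alpha-\eta(t)\le\alpha\,\varphi(t). \]
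Multiplying by $\Psi(Q)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
We prove~\eqref{eq:goal} by induction on $L$. It is clear for trivial queries, so let $Q$ be non-trivial and put $t=t(Q)$.

For $L=0$ we have $\Err(Q,0)=\ln(1/R(Q))$, and we use Proposition~\ref{prop:bounds} and~\eqref{eq:phi}.
If $Q$ is loose, then $1-R(Q)\le\exp(\theta t)\le\frac12$, so $\Err(Q,0)\le2\exp(\theta t)\le\varphi(t)$.
Otherwise $\Err(Q,0)\le m\ln(1/p)\le M\varphi(t)$.
Since $\Psi\ge1$, the base case follows.

For $L\ge1$, Claim~\ref{cl:linear}, the induction hypothesis and Claim~\ref{cl:amortized} give
\[ \Err(Q,L)\le M\alpha^{L-1}\sum_jw_j\Phi(Q_e^j)\le M\alpha^L\Phi(Q). \]

Now let $Q=(E,c,v)$. By $c\le b$ and~\eqref{eq:hyp}, every vertex $w$ satisfies
\begin{equation}\label{eq:root}
t_w(Q)\le B-\theta\mu_w(E)\le B-\theta p\,d_w.
\end{equation}
Hence $\Psi(Q)=1$ and $\Phi(Q)\le1$, which proves the lemma.
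\end{proof}

\section{Log-Concave Holant Problems}\label{sec:holant}
Counting $b$-edge covers is a Holant problem: the variables are the edges, and each vertex contributes a weight that depends on the number of chosen edges at it.
In this section we allow more general weights, and we discuss what happens when~\eqref{eq:hyp} fails.

A \emph{covering signature with demand $b_v$} is a non-decreasing sequence $f_v(0),f_v(1),\dots$ of non-negative rationals such that $f_v(k)=1$ for $k\ge b_v$ and $f_v(k)^2\ge f_v(k-1)f_v(k+1)$ for $k\ge1$.
Here $0\le b_v\le d_v$, and the input lists the values up to $f_v(d_v)$.
The hard constraint $\mathbf{1}[k\ge b_v]$ is one example.

\begin{theorem}\label{thm:holant}
Fix $p,\delta\in(0,1)$ and $B\ge0$, and let $F$ be as in Theorem~\ref{thm:weighted}.
There is an FPTAS for
\[ \mathbb{E}\prod_{v\in V}f_v\big(|F\cap E_v|\big) \]
on arbitrary graphs, provided that the $f_v$ are covering signatures whose demands satisfy~\eqref{eq:hyp}.
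\end{theorem}

He et al.~\cite{HLQZ24} give an FPTAS for $\sum_{S\subseteq E}\prod_v\tilde f_v(|S\cap E_v|)$ under the following assumptions.
The maximum degree is at most a constant $\Delta$, each $\tilde f_v$ is log-concave without internal zeros, $\tilde f_v(0)>0$, and $\tilde f_v(1)\le a\tilde f_v(0)$ for a constant $a$.
This is a special case of Theorem~\ref{thm:holant}.
Take $a\ge1$ rational, and set
\[ F=E\setminus S,\qquad p_e=\frac1{1+a^2},\qquad b_v=d_v,\qquad f_v(k)=\frac{\tilde f_v(d_v-k)}{\tilde f_v(0)\,a^{d_v-k}}\quad(0\le k\le d_v). \]
These are covering signatures, and \eqref{eq:hyp} holds with $B=\Delta$.
The two partition functions differ by the factor $(1+a^2)^m\prod_v\tilde f_v(0)$.

\subsection{FPTAS for Covering Signatures}
\begin{proof}[Proof of Theorem~\ref{thm:holant}]
For an instance $(A,c)$, we now define
\[ Z(A,c)\triangleq\mathbb{E}\prod_{w\in V}f_w\big(|F\cap A_w|+b_w-c_w\big). \]
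The target is $Z(E,b)$. We still have $Z(E,0)=1$ and~\eqref{eq:split}.
The instance is feasible exactly when $f_w(|A_w|+b_w-c_w)>0$ for all $w$.
Consequently $(E,c)$ is feasible for every $c\le b$, and $(A-e,c-u-v)$ is feasible whenever $(A,c)$ is.
Queries, children and deficits are defined as before.
We add one kind of trivial query, namely those with $A_v=\emptyset$, whose ratio is $f_v(b_v-c_v)/f_v(b_v-c_v+1)$.
Only three points of the earlier proofs need to change.

First, in the proof of Lemma~\ref{lem:rec}, let $\nu$ be the law of $F\cap A$ reweighted by the product that defines $Z(A,c-v)$. Put
\[ r(k)\triangleq\frac{f_v(k+b_v-c_v)}{f_v(k+b_v-c_v+1)} \]
wherever the denominator is positive.
The numerator vanishes whenever the denominator does, so \eqref{eq:prob} still holds.
Log-concavity makes $r$ non-decreasing, and the rest of that proof is unchanged.

Second, let $\tau\le1$ be the smallest positive value of any signature.
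In Proposition~\ref{prop:bounds}, the lower bound becomes $\tau p^{|A|}$, because a positive trivial ratio is at least $\tau$.
A trivial query with ratio below $1$ has $c_v>|A_v|$ and hence $t(Q)>0$.
So the bound $1-R(Q,L)\le\exp(\theta\,t(Q))$ holds by the same induction.

Third, in the base case of Lemma~\ref{lem:decay} we take $M\triangleq1+4m\ln(1/p)+4\ln(1/\tau)$, which is polynomial in the input length.

Claims~\ref{cl:linear}--\ref{cl:amortized} and the two appendices use the model only through Lemma~\ref{lem:rec}, Proposition~\ref{prop:bounds} and the deficits. They apply as written.
\end{proof}

\subsection{Demands above the Expected Degree}
Condition~\eqref{eq:hyp} keeps the demand of a vertex of large degree a little below its expected degree.
The opposite side of this threshold contains the problem of counting matchings.

\begin{proposition}
Let $0<\lambda\le\delta$ be rational.
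Suppose that Theorem~\ref{thm:weighted} holds for $p=1/(1+\lambda)$ and $B=0$ with $1+\delta$ in place of $1-\delta$.
Then there is an FPTAS on all graphs for $\sum_S\lambda^{|S|}$, where the sum is over the matchings $S$.
\end{proposition}

\begin{proof}
Take $p_e=1/(1+\lambda)$ and $b_v=d_v-1$, so that $b_v\le(1+\delta)\mu_v(E)$.
A set $F$ is a $b$-edge cover exactly when $E\setminus F$ is a matching.
Therefore $Z(E,b)=(1+\lambda)^{-m}\sum_S\lambda^{|S|}$.
\end{proof}

This is a barrier and not a hardness result, since matchings have an FPRAS~\cite{JS89}.
For every fixed $\lambda>0$, the fastest deterministic algorithm in the literature that we know of takes quasipolynomial time~\cite{YZ26}.
The boundary case $\delta=0$ of~\eqref{eq:hyp} also remains open.

\begin{thebibliography}{99}
\bibitem{BG08} A.~Bandyopadhyay and D.~Gamarnik. Counting without sampling: asymptotics of the log-partition function for certain statistical physics models. \emph{Random Structures \& Algorithms}, 33(4), 2008.
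\bibitem{BGKNT07} M.~Bayati, D.~Gamarnik, D.~Katz, C.~Nair, and P.~Tetali. Simple deterministic approximation algorithms for counting matchings. In \emph{STOC}, 2007.
\bibitem{BD97} R.~Bubley and M.~Dyer. Graph orientations with no sink and an approximation for a hard case of \#SAT. In \emph{SODA}, 1997.
\bibitem{CCZ26} X.~Chen, Z.~Chen, and X.~Zhang. Degree-free spectral independence for log-concave Holant measures. arXiv:2609.18835, 2026.
\bibitem{CFGZZ25} X.~Chen, W.~Feng, H.~Guo, X.~Zhang, and Z.~Zou. Deterministic counting from coupling independence. In \emph{FOCS}, 2025.
\bibitem{CG24} Z.~Chen and Y.~Gu. Fast sampling of $b$-matchings and $b$-edge covers. In \emph{SODA}, 2024.
\bibitem{HLQZ24} K.~He, Z.~Li, G.~Qiu, and C.~Zhang. FPTAS for Holant problems with log-concave signatures. arXiv:2407.04989, 2024.
\bibitem{HLZ16} L.~Huang, P.~Lu, and C.~Zhang. Canonical paths for MCMC: from art to science. In \emph{SODA}, 2016.
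\bibitem{JS89} M.~Jerrum and A.~Sinclair. Approximating the permanent. \emph{SIAM Journal on Computing}, 18(6), 1989.
\bibitem{LLY12} L.~Li, P.~Lu, and Y.~Yin. Approximate counting via correlation decay in spin systems. In \emph{SODA}, 2012.
\bibitem{LLL14} C.~Lin, J.~Liu, and P.~Lu. A simple FPTAS for counting edge covers. In \emph{SODA}, 2014.
\bibitem{LL15} J.~Liu and P.~Lu. FPTAS for counting monotone CNF. In \emph{SODA}, 2015.
\bibitem{LLZ14} J.~Liu, P.~Lu, and C.~Zhang. FPTAS for counting weighted edge covers. In \emph{ESA}, 2014.
\bibitem{Moi19} A.~Moitra. Approximate counting, the Lov\'asz local lemma, and inference in graphical models. \emph{Journal of the ACM}, 66(2), 2019.
\bibitem{SS26} S.~Shao and K.~Shi. Coupling independence implies zero-freeness. arXiv:2610.12456, 2026.
\bibitem{Wei06} D.~Weitz. Counting independent sets up to the tree threshold. In \emph{STOC}, 2006.
\bibitem{YZ26} Y.~Yin and X.~Zhang. Deterministic approximate counting beyond bounded degree. arXiv:2611.41741, 2026.
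\end{thebibliography}

\appendix

\section{From Ratios to Counting}\label{app:count}
\begin{proof}[Proof of Theorem~\ref{thm:counting}]
We have $\alpha^L\le\exp(-(1-\alpha)L)\le\eps/(4mM)$.
By Lemma~\ref{lem:decay}, each of the $N\le2m$ factors of $\hat Z(L)$ has logarithmic error at most $\eps/(4m)$.
Hence $|\ln\hat Z(L)-\ln Z(E,b)|\le\eps/2$, which gives the required accuracy.

A query $(A,c,v)$ can occur only at depth $m-|A|$, so it has to be evaluated only once for each factor.
By Lemma~\ref{lem:size}, there are at most $nC^{L+1}$ such evaluations per factor.
Each takes polynomially many arithmetic operations, comparisons and table lookups.

We use exact rational arithmetic. Let $I$ be the input length.
If the values of the children have at most $s$ bits, then $g_e$ has $O(s+I)$ bits, and a minimum or maximum only selects one of its arguments.
Thus every stored value has at most $2^{O(L)}I$ bits.
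Since $L=O(\log(I/\eps))$, the total time is polynomial in $I$ and $1/\eps$.
\end{proof}

\section{Proof of Lemma~\ref{lem:size}}\label{app:size}
Consider a path of $k\le L$ steps from the root $Q=(E,c,v)$ in the computation tree.
Each step removes one edge.
Orient that edge away from the current pointer, and label it $x$, $y$ or $z$ according to the child taken.
The set of labelled oriented edges determines the edge set and the demands of the last query on the path.
There are at most $n$ choices for its pointer, so it suffices to count these sets.

Let $k_w$ be the number of removed edges incident with $w$, so that $\sum_wk_w=2k$.
Put $J\triangleq\lceil(B+K+1)/(\theta p)\rceil$.
We first show that an edge oriented away from $w$ is among the first $Jk_w$ edges of $E_w$.
Consider the query at which this edge was removed. Its pointer is $w$, and $k_w\ge1$.
\begin{itemize}
\item If the query is loose, the edge is the first one remaining at $w$.
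All earlier edges of $E_w$ have been removed, so its position is at most $k_w$.
\item If the query is not loose, the deficit of $w$ exceeds $-K$.
By~\eqref{eq:table}, each removed edge at $w$ has raised this deficit by at most $1$.
So \eqref{eq:root} gives $-K<B-\theta p\,d_w+k_w$, and therefore $d_w\le Jk_w$.
\end{itemize}

Now encode the set by a breadth-first search from $v$ along the oriented edges.
When the search processes a vertex $w$, go through the first $\min\{d_w,Jk_w\}$ edges of $E_w$ in order.
For each of them, write its label if it is oriented away from $w$, and write a blank otherwise.
Then write a separator, and append the newly found heads to the queue in the same order.

Every position of the pointer is either $v$ or the head of an earlier edge labelled $y$.
Hence the search reaches the tail of every removed edge, and the string records all of them.
A decoder who knows $G$ and $v$ can repeat the search and recover the set.

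The string uses five symbols and has length at most $2Jk+k+1$.
So at most $5^{(2J+1)k+2}$ sets occur at depth $k$.
The total number of queries is at most $n(L+1)5^{(2J+1)L+2}$, which is at most $nC^{L+1}$ for $C\triangleq2\cdot5^{2J+1}$.
\qed

\end{document}
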